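\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fk}{{\mathfrak k}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\numberwithin{equation}{section}

\title[Torsion in Homogeneous Spaces]{Torsion and the GKM description of the equivariant cohomology of a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=G/K$ be a compact homogeneous space of non-zero Euler characteristic and $T$ a maximal torus of $G$. Guillemin, Holm and Zara proved that $M$ is a GKM manifold, so that its $T$-equivariant cohomology with complex coefficients is a ring of functions on a labelled graph.

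We determine exactly the coefficient rings, and the Landweber exact cohomology theories, for which this description is valid. The main step is to show that the integral cohomology of $M$ has $p$-torsion if and only if $\pi_1(M)$ or $\pi_2(M)$ does. We also list the spaces $M$ that carry a $T$-invariant Morse function, and we show that over the integers the description can fail even modulo torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:1}

Let $G$ be a compact connected Lie group, $T$ a maximal torus, and $M=G/K$ a manifold on which $G$ acts transitively and faithfully. The closed subgroup $K$ need not be connected. Guillemin, Holm and Zara \cite[Theorem 1.1]{GHZ} showed that the action of $T$ is a GKM action exactly when $\chi(M)\neq0$, that is, when $K$ can be chosen to contain $T$. They also computed the labelled graph $\Gamma$ formed by the orbits of dimension at most one. Its vertices are the cosets $[w]\in W_G/W_K$, where $W_K=N_K(T)/T$. If $\Delta_{G,K}$ is the set of roots of $G$ that are not roots of $K$, then each $\alpha\in\Delta_{G,K}$ gives an edge from $[w]$ to $[w\sigma_\alpha]$, labelled by $\pm w\alpha$. (When $K$ is disconnected, some edges may be loops.)

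For a commutative ring $R$, let $\SS_R=H^*(BT;R)$, and let $H_T^*(\Gamma;R)$ be the ring of maps $f:W_G/W_K\to\SS_R$ such that
\begin{equation}\label{eq:cong}
f([w\sigma_\alpha])-f([w])\in(w\alpha)\,\SS_R\qquad\text{for all } w\in W_G,\ \alpha\in\Delta_{G,K}.
\end{equation}
Restriction to the fixed points is a ring homomorphism
\begin{equation}\label{eq:res}
i^*:H_T^*(M;R)\to H_T^*(\Gamma;R).
\end{equation}
It is an isomorphism for $R=\CC$ \cite{GKM,GHZ}, the essential point being that $H^{odd}(M;\CC)=0$.

For other coefficients several sufficient conditions are known. By work of Borel \cite{B1} and Bott \cite{Bt}, $M$ has no $p$-torsion if it is a coadjoint orbit, or if $K$ is connected and has no $p$-torsion. For coadjoint orbits, Harada, Henriques and Holm \cite{HHH} prove the graph description in integral cohomology, $K$-theory and complex cobordism. Holm and Sjamaar \cite{HS} describe $K$-equivariant cohomology, and with it $H_T^*(G/K)=H_K^*(G/T)$, when $K$ is connected and its torsion primes are inverted. There are also general integral versions of the GKM theorem \cite{FP,GW,Z}. These assume some form of equivariant formality over $\ZZ$, and do not say which homogeneous spaces have it.

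We give conditions that are necessary and sufficient. Write $K_0$ for the identity component of $K$ and, when $T\subset K$, write $Q_K^\vee\subset Q_G^\vee$ for the coroot lattices of $K_0$ and $G$.

\begin{theorem}\label{th:1}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item $H^{odd}(M;\FF_p)=0$;
\item $\chi(M)\neq0$, and $H^*(M;\ZZ)$ has no $p$-torsion;
\item $\chi(M)\neq0$, and neither $\pi_1(M)$ nor $\pi_2(M)$ has an element of order $p$;
\item after conjugation $K$ contains $T$, and neither $K/K_0$ nor $Q_G^\vee/Q_K^\vee$ has an element of order $p$.
\end{enumerate}
\end{theorem}

From now on we assume $T\subset K$. Let $\tau_1$ be the order of $\pi_1(M)$, let $\tau_2$ be the order of the torsion subgroup of $\pi_2(M)$, and put $\tau=\tau_1\tau_2$. Call a prime $p$ \emph{degenerate} if two roots $\alpha\neq\pm\beta$ in $\Delta_{G,K}$ become proportional modulo $p$. Only $2$ and $3$ can be degenerate, and neither is if $G$ is simply laced.

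\begin{theorem}\label{th:2}
Let $R$ be any commutative ring.
\begin{enumerate}
\item The map \eqref{eq:res} is injective if and only if $\tau$ is invertible in $R$. In that case $H_T^*(M;R)\simeq H_T^*(\Gamma;\ZZ)\otimes R$.
\item It is an isomorphism if and only if $\tau$ is invertible in $R$ and $R$ has no $p$-torsion for any degenerate prime $p$.
\end{enumerate}
In particular, the GKM description holds over $\ZZ$ if and only if $M$ is simply connected and $\pi_2(M)$ is torsion-free.
\end{theorem}

The next result says what remains true over $\ZZ$ for every $M$. Let $d_0$ be the largest integer dividing the class of $K_0/T$ in $H_*(G/T;\ZZ)$, and put $d=\tau_1d_0$.

\begin{theorem}\label{th:3}
For $R=\ZZ$, the kernel of \eqref{eq:res} is the torsion subgroup, and both the kernel and the cokernel are annihilated by $d$. The integers $d$ and $\tau$ have the same prime divisors.
\end{theorem}

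The spaces with $\tau=1$ can be recognized geometrically and listed. Let $L$ be the centralizer in $G$ of the identity component of the center of $K_0$, so that $G/L$ is a coadjoint orbit.

\begin{theorem}\label{th:4}
The following are equivalent.
\begin{enumerate}
\item $H^*(M;\ZZ)$ is torsion-free;
\item $M$ carries a $T$-invariant Morse function;
\item $K$ is connected, and the fiber $L/K$ of $M\to G/L$ is, as a homogeneous space, a (possibly empty) product of spaces of the form
\begin{gather*}
Spin(2n+1)/Spin(2n),\qquad Sp(n_1+\dots+n_k)/Sp(n_1)\times\dots\times Sp(n_k),\\
F_4/Spin(9),\qquad F_4/Spin(8),\qquad G_2/SU(3).
\end{gather*}
\end{enumerate}
\end{theorem}

Other cohomology theories distinguish between the two factors of $\tau$. For a complex oriented theory $E$, put $E_T^*(X)=E^*(ET\times_TX)$, and define $E_T^*(\Gamma)$ as in \eqref{eq:cong}, with the Euler class $e(w\alpha)$ in place of $w\alpha$.

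\begin{theorem}\label{th:5}
If $E$ is Landweber exact, the following are equivalent.
\begin{enumerate}
\item $i^*:E_T^*(M)\to E_T^*(\Gamma)$ is an isomorphism;
\item $i^*$ is injective;
\item $\tau_1$ is invertible in $E^*$, and for every prime $p$ dividing $\tau_2$ the elements $p$ and $v_1$ generate the unit ideal of $E^*$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The torsion primes of the groups $G$ and $K$ need not be inverted. For example $E_8/E_7\cdot SU(2)$ has $\tau=2$, although both groups have $3$-torsion.

\item If $G$ is simply laced, Theorem~\ref{th:4} says that $M$ is torsion-free exactly when it is a coadjoint orbit, that is, when it has a $G$-invariant complex structure.

\item Faithfulness is the right normalization for integral statements. The maximal torus of $SU(2)\times SU(2)$ acts on $S^2\times S^2$ with weights $2x$ and $2y$. The function equal to $2xy$ at one vertex and to zero elsewhere satisfies \eqref{eq:cong}, but it would have integral $\pm1/2$.

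\item For Morava $E$-theory of height $n$ at $p$, condition (3) of Theorem~\ref{th:5} reads $p\nmid\tau_1$ if $n=1$, and $p\nmid\tau$ if $n\geq2$. For $K$-theory it says that $K$ is connected. Its sufficiency in that case is essentially known, since it follows from \cite{KK} by holomorphic induction.
\end{enumerate}

In view of Theorem~\ref{th:3} one might hope that $H_T^*(\Gamma;\ZZ)$ is always the quotient of $H_T^*(M;\ZZ)$ by its torsion. We disprove this in Section~\ref{ssec:6.3}. The counterexample is orientable but not simply connected, and we do not know whether a simply connected one exists. We also determine only the primes that occur in the torsion, not the torsion groups themselves.

\section{The Torsion Primes of a Homogeneous Space}
\label{sec:2}

\subsection{Roots and homotopy groups}
\label{ssec:2.1}

The center of $G$ lies in $T\subset K$, so it acts trivially on $M$ and is therefore trivial. Hence the character lattice $\Lambda$ of $T$ is the root lattice. Every base of the root system $\Delta_G$ is a basis of $\Lambda$, and in particular every root is primitive. We will use several times that, for a subspace $U\subset\ft^*$, a base of $\Delta_G\cap U$ extends to a base of $\Delta_G$ \cite[VI, \S1.7]{Bou}. The roots of $K_0$ form a closed subsystem $\Delta_K$.

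The flag manifolds $K_0/T$ and $G/T$ are simply connected, and their second homotopy groups are $Q_K^\vee$ and $Q_G^\vee$. So $\widetilde M=G/K_0$ is simply connected, and
\begin{equation}\label{eq:pi}
\pi_1(M)=K/K_0=W_K/W_{K_0},\qquad\pi_2(M)=Q_G^\vee/Q_K^\vee.
\end{equation}
This shows that conditions (3) and (4) of Theorem~\ref{th:1} are equivalent.

\subsection{Conjugacy classes}
\label{ssec:2.2}

\begin{proposition}\label{pr:conj}
Let $G'$ be a compact simply connected Lie group, and let $C$ be the conjugacy class of an element $g$ such that $g^q$ is central. If $p\nmid q$, then $H_{odd}(C;\FF_p)=0$.
\end{proposition}

\begin{proof}
Give $G'$ a bi-invariant metric. By Sard's theorem there is a point $x$ that is not a focal point of $C$ and lies in only one maximal torus, $T'$. Let $P$ be the space of paths from $C$ to $x$. We first recall why $P$ has the homotopy type of a complex with cells of even dimension. This is due to Bott and Samelson \cite{Bt,BS}.

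The critical points of the energy on $P$ are non-degenerate, and they are the geodesics $t\mapsto c\exp(tv)$ that leave $C$ orthogonally and end at $x$. Orthogonality means that $\Ad(c)v=v$. Hence $c$ and $\exp(\RR v)$ lie in a common maximal torus, which contains $x$ and so equals $T'$. Thus $T'$, acting by conjugation, fixes the geodesic and acts on the negative eigenspace of its index form. A variation field fixed by $T'$ is tangent to $T'$, and it vanishes at both ends because $T'$ meets $C$ orthogonally. Since $T'$ is flat and totally geodesic, the index form is positive on such fields. So the negative eigenspace has no zero weight, and its dimension is even.

Now let $\psi(h)=h^q$. This map sends all of $C$ to the single point $z=g^q$. If $\Omega$ is the space of paths from $z$ to $x^q$, we obtain a map
$$P\to C\times\Omega,\qquad\gamma\mapsto(\gamma(0),\psi\circ\gamma),$$
of fibrations over $C$. The fibers on both sides have the homotopy type of the simply connected space $\Omega G'$, and the map between them is multiplication by $q$ on homotopy groups. It is therefore a $p$-local equivalence. Comparing Serre spectral sequences gives $H_*(P;\FF_p)\simeq H_*(C\times\Omega;\FF_p)$. The left side vanishes in odd degrees, and the right side contains $H_*(C;\FF_p)$.
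\end{proof}

\subsection{Maximal subgroups}
\label{ssec:2.3}

The group $L$ is connected, and its roots are the roots of $G$ in the real span of $\Delta_K$. Hence $Q_G^\vee/Q_L^\vee$ is free, and $Q_L^\vee/Q_K^\vee$ is the torsion subgroup of $\pi_2(M)$. Choose closed connected subgroups
\begin{equation}\label{eq:chain}
K_0\subset K_1\subset\dots\subset K_s=L,
\end{equation}
each maximal among the proper connected subgroups of the next. Then
\begin{equation}\label{eq:index}
\tau_2=\prod_{j=1}^s\,[Q^\vee_{K_j}:Q^\vee_{K_{j-1}}].
\end{equation}

The steps of this chain are described by Borel and de Siebenthal \cite{BdS}. A connected subgroup of maximal rank in a product is a product. So each quotient $K_j/K_{j-1}$ has the form $G'/K'$, with $G'$ simple and simply connected and $K'$ a maximal connected subgroup of maximal rank. The group $K'$ is semisimple, since the roots of all the $K_j$ span the same space. Let $\theta=\sum m_l\alpha_l$ be the highest root of $G'$. Up to conjugacy, there is an index $i$ for which $m=m_i$ is prime and
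$$\{-\theta\}\cup\{\alpha_l\;;\;l\neq i\}$$
is a base for $K'$. Moreover $K'$ is the centralizer of an element $g$ on which $\alpha_i$ takes the value $e^{2\pi\sqrt{-1}/m}$ and the other simple roots take the value $1$. Note that $g^m$ is central.

The corresponding factor of \eqref{eq:index} is the coefficient of $\alpha_i^\vee$ in $\theta^\vee$, namely $m|\alpha_i|^2/|\theta|^2$. There are two cases.
\begin{itemize}
\item[(a)] The root $\alpha_i$ is long. Then the factor is $m$.
\item[(b)] The root $\alpha_i$ is short. Then the factor is an integer equal to $m/2$ or $m/3$, so it is $1$. The Dynkin diagrams show that $G'/K'$ is one of
\begin{gather*}
Spin(2n+1)/Spin(2n),\qquad Sp(a+b)/Sp(a)\times Sp(b),\\
F_4/Spin(9),\qquad G_2/SU(3).
\end{gather*}
\end{itemize}

\begin{proposition}\label{pr:even}
If $p\nmid\tau$, then $H^{odd}(M;\FF_p)=0$.
\end{proposition}

\begin{proof}
In a step of type (a) we have $m\neq p$, by \eqref{eq:index}. So $G'/K'$ has no odd cohomology modulo $p$, by Proposition~\ref{pr:conj}. In a step of type (b), $G'/K'$ is an even-dimensional sphere, a quaternionic Grassmannian or the Cayley plane, and again it has no odd cohomology. Neither has the coadjoint orbit $G/L$. The Serre spectral sequences of the bundles $G/K_{j-1}\to G/K_j$, whose bases are simply connected, now give $H^{odd}(\widetilde M;\FF_p)=0$. Finally $H^*(M;\FF_p)$ injects into $H^*(\widetilde M;\FF_p)$, because the degree $\tau_1$ of the covering is prime to $p$.
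\end{proof}

\subsection{Points fixed by finite subgroups}
\label{ssec:2.4}

It is shown in \cite{GHZ} that every component of the fixed set of a subtorus contains a $T$-fixed point. The converse of Proposition~\ref{pr:even} rests on the failure of this property for finite subgroups. Detecting torsion by abelian subgroups that lie in no torus is an idea of Borel. We use the following theorem (\cite{B2}; see also \cite[Theorem 2.27]{St}): \emph{if $H$ is a compact connected Lie group, then $\pi_1(H)$ has no $p$-torsion if and only if every subgroup of $H$ isomorphic to $(\ZZ/p)^2$ lies in a torus.}

\begin{proposition}\label{pr:comp}
If $p\mid\tau_r$, where $r=1$ or $2$, then there is a subgroup $A\simeq(\ZZ/p)^r$ of $T$ such that some component of $M^A$ contains no $T$-fixed point.
\end{proposition}

\begin{proof}
We first find a subgroup $A'\simeq(\ZZ/p)^r$ of $K$ that lies in a torus of $G$ but in no torus of $K$.

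Let $r=2$. The preimage $H$ of $K_0$ in the universal cover $\widetilde G$ of $G$ is connected, and $\pi_1(H)=\pi_2(M)$. So $H$ has a subgroup $(\ZZ/p)^2$ that lies in no torus of $H$, although it does lie in a torus of $\widetilde G$. Let $A'$ be its image in $K_0$. Maximal tori of $K_0$ pull back to maximal tori of $H$, so $A'$ lies in no torus of $K$. In particular $A'$ is not cyclic, and it has rank two.

Let $r=1$. It is enough to find an element of order $p$ in $K-K_0$. The stabilizer in $W_K$ of a Weyl chamber of $K_0$ maps isomorphically onto $K/K_0$. So there is a $w\in W_K-W_{K_0}$ of order $p$. All representatives of $w$ lie in $K-K_0$, and we claim that one of them has order $p$. For odd $p$ this holds because $N_G(T)$ has a finite subgroup that maps onto $W_G$ with kernel a $2$-group \cite{Ti}.

For $p=2$, take any representative $n$, and let $H$ be the centralizer in $G$ of the identity component of $T^w$. This group is connected and contains $n$. Its roots vanish on $\ft^w$, so $w$ changes their signs. Hence $\Ad(n)$ acts on each real root plane of $H$ as a reflection, and $n^2$ is central in $H$. The center of $H$ is the common kernel of part of a basis of $\Lambda$, so it is a subtorus of $T$. It therefore contains an element $z$ with $z^2=n^{-2}$, and $nz$ is a representative of order two.

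In either case choose $g\in G$ such that $A=gA'g^{-1}\subset T$. Then $gK\in M^A$. Comparing tangent spaces shows that the component of $M^A$ through $gK$ is an orbit of the identity component of the centralizer of $A$. Suppose that it contains a $T$-fixed point $nK$, with $n\in N_G(T)$. Then $zg=nk$ for some $k\in K$ and some $z$ centralizing $A$. This gives $kA'k^{-1}=n^{-1}An\subset T$, contrary to the choice of $A'$.
\end{proof}

\subsection{Classes that vanish at the fixed points}
\label{ssec:2.5}

Let $E$ be a complex oriented theory. For a finite abelian group $A$, let $e_A\in E^*(BA)$ be the product of the Euler classes of the non-trivial characters of $A$.

\begin{proposition}\label{pr:ker}
Let $A\subset T$ be finite, and suppose that a component $C$ of $M^A$ has no $T$-fixed point. If $e_A$ is not nilpotent, then $i^*:E_T^*(M)\to E_T^*(M^T)$ is not injective.
\end{proposition}

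\begin{proof}
Let $\Sigma$ be the multiplicative set generated by the Euler classes of those characters of $T$ that are non-trivial on $A$. If $B\subset T$ is a closed subgroup not containing $A$, one of these characters is trivial on $B$, so $\Sigma^{-1}E_T^*(T/B)=0$. Since $M$ is obtained from $M^A$ by attaching finitely many equivariant cells with such isotropy groups, restriction is an isomorphism $\Sigma^{-1}E_T^*(M)\to\Sigma^{-1}E_T^*(M^A)$.

Hence there are $s\in\Sigma$ and $x\in E_T^*(M)$ such that $x$ restricts to $s$ on $C$ and to zero on $M^A-C$. In particular $i^*x=0$. Restricting $x$ to the group $A$ and a point of $C$ gives the image of $s$ in $E^*(BA)$. This divides a power of $e_A$, so it is not zero.
\end{proof}

Suppose that $A$ is an elementary abelian $p$-group and that $p$ is not invertible in $R$. Then $R$ has a residue field $k$ of characteristic $p$, and in $H^*(BA;k)$ the class $e_A$ is a product of non-zero linear forms in a polynomial subring. So $e_A$ is not nilpotent in $H^*(BA;R)$. With Propositions~\ref{pr:comp} and~\ref{pr:ker}, this proves:

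\begin{proposition}\label{pr:nec}
If the map \eqref{eq:res} is injective, then $\tau$ is invertible in $R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:1}]
We know that (3) and (4) are equivalent and imply (1). By the universal coefficient theorem, (1) implies (2). Assume (2). Proposition~\ref{pr:even}, applied to a large prime, shows that $H^{odd}(M;\QQ)=0$. So $H^*(M;\ZZ_{(p)})$ is free and concentrated in even degrees, and $H_T^*(M;\ZZ_{(p)})$ is a free module over $\SS_{\ZZ_{(p)}}$. It embeds in the free module $H_T^*(M;\QQ)$, on which $i^*$ is injective by the localization theorem. Proposition~\ref{pr:nec} now gives $p\nmid\tau$.
\end{proof}

\section{The GKM Description with Arbitrary Coefficients}
\label{sec:3}

\subsection{A duality argument}
\label{ssec:3.1}

We will use the localization formula
\begin{equation}\label{eq:loc}
\int_Zx=\sum_{v\in Z^T}\frac{x(v)}{e_v}
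\end{equation}
for a compact oriented $T$-manifold $Z$ with isolated fixed points, where $e_v$ is the equivariant Euler class of the tangent space at $v$. It holds over $\FF_p$ if $H^{odd}(Z;\FF_p)=0$ and all the weights are roots. Indeed, every class then lifts to $\ZZ_{(p)}$, and no $e_v$ vanishes modulo $p$.

The next statement is of a familiar kind (compare \cite[Lemma 6.1]{GW}), and the cancellation of poles in its proof is that of Guillemin and Zara \cite{GZ}.

\begin{proposition}\label{pr:dual}
Let $K$ be connected. Suppose either that $k=\ZZ$ and $\tau=1$, or that $k=\FF_p$, where $p\nmid\tau$ and $p$ is not degenerate. Then $i^*:H_T^*(M;k)\to H_T^*(\Gamma;k)$ is an isomorphism.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:1}, $H=H_T^*(M;k)$ is a free $\SS_k$-module whose rank is the number of vertices. The pairing $(x,y)\mapsto\int_Mxy$ on $H$ is perfect, because by Poincar\'e duality it is perfect modulo the elements of $\SS_k$ of positive degree. By \eqref{eq:loc}, $i^*$ is therefore injective, and it becomes onto over the field of fractions of $\SS_k$.

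We claim that $\sum f(v)/e_v\in\SS_k$ for every $f\in H_T^*(\Gamma;k)$. The labels at a vertex are pairwise non-associate primes of the factorial ring $\SS_k$. So, for a given prime $\lambda$ of $\SS_k$, the vertices $v$ with $\lambda\mid e_v$ are paired off by the edges whose label $\gamma$ is associate to $\lambda$. Such an edge corresponds to an invariant $2$-sphere with fixed points $v$ and $v'$. If $\epsilon$ is the Euler class of its normal bundle, suitably oriented, then $e_v=\gamma\epsilon(v)$ and $e_{v'}=-\gamma\epsilon(v')$. Since $\epsilon(v)\equiv\epsilon(v')\not\equiv0$ and $f(v)\equiv f(v')$ modulo $\gamma$, the sum $f(v)/e_v+f(v')/e_{v'}$ has no pole along $\lambda$. This proves the claim.

Given $f\in H_T^*(\Gamma;k)$, the claim shows that $y\mapsto\sum f(v)y(v)/e_v$ is an $\SS_k$-linear map from $H$ to $\SS_k$. It is the pairing with some $x\in H$, and then $f=i^*x$.
\end{proof}

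\subsection{Integration over the fiber}
\label{ssec:3.2}

The proof of Theorem~\ref{th:3} is a relative form of the usual argument with Grothendieck's torsion index (see \cite{To,HS}). It uses all classes on $G/T$, and not only the characteristic ones. Note that $[K_0/T]\neq0$ in $H_*(G/T;\ZZ)$, since the Euler class of $K_0/T$ is non-zero and extends to $G/T$. So $d_0$ is well defined.

\begin{proof}[Proof of Theorem~\ref{th:3}]
Factor the projection $\pi:G/T\to M$ through $\widetilde M$. Let $\pi_*$ be integration over the fiber $K_0/T$, followed by the transfer of the covering. Choose a class on $G/T$ whose value on $[K_0/T]$ is $d_0$, and extend it to an equivariant class $u$. Then $\pi_*u=d$ in $H_T^0(M;\ZZ)=\ZZ$.

Proposition~\ref{pr:dual} applies to $G/T$ over $\ZZ$. If $i^*x=0$, then $\pi^*x$ vanishes at the fixed points of $G/T$. Hence $\pi^*x=0$, and $dx=\pi_*(u\,\pi^*x)=0$. Conversely, torsion classes lie in the kernel because $\SS_\ZZ$ is torsion-free.

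Let $f\in H_T^*(\Gamma;\ZZ)$. Its pull-back to $W_G$ satisfies the congruences \eqref{eq:cong} for all roots $\alpha$, so it is the restriction of a class $y\in H_T^*(G/T;\ZZ)$. The fiber of $\pi$ over a fixed point $v$ is a union of flag manifolds, and on it $y$ agrees with the constant $f(v)$ at all fixed points. So $y$ restricts to $f(v)$ on this fiber, and $\pi_*(uy)(v)=df(v)$. Thus $df$ is in the image of $i^*$.

If $p\nmid d$, it follows that $i^*$ is injective over $\ZZ_{(p)}$, and so $p\nmid\tau$ by Proposition~\ref{pr:nec}. If $p\nmid\tau$, then $\widetilde M$ has no odd cohomology modulo $p$, so the spectral sequence of $G/T\to\widetilde M$ over $\FF_p$ collapses. Then $H^*(G/T;\FF_p)$ maps onto $H^*(K_0/T;\FF_p)$, which shows that $p\nmid d_0$. Hence $p\nmid d$.
\end{proof}

\subsection{Degenerate primes}
\label{ssec:3.3}

Two roots $\alpha\neq\pm\beta$ span a plane. The roots in this plane form a system of rank two, whose lattice is a direct summand of $\Lambda$. So $\alpha$ and $\beta$ are proportional modulo $p$ exactly when $p$ divides the index of $\ZZ\alpha+\ZZ\beta$ in that lattice. The index is $2$ for two long roots of $B_2$ and for two orthogonal roots of $G_2$. It is $3$ for two long roots of $G_2$, and it is $1$ in all other cases.

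\begin{proposition}\label{pr:modp}
Let $p\nmid\tau$. Then $i^*:H_T^*(M;\FF_p)\to H_T^*(\Gamma;\FF_p)$ is onto if and only if $p$ is not degenerate.
\end{proposition}

\begin{proof}
If $p$ is not degenerate, apply Proposition~\ref{pr:dual} to $\widetilde M$ and take invariants under $K/K_0$, whose order is prime to $p$.

Let $p$ be degenerate, and let $p_0$ be the identity coset. We first find an equivariant map $Z\to M$, from a manifold on which \eqref{eq:loc} holds over $\FF_p$, such that exactly one fixed point $z_0$ is sent to $p_0$ and two of the weights at $z_0$ are proportional modulo $p$.

If $p=2$, then $\pi_1(M)$ has odd order, so $M$ is orientable and we take $Z=M$. If $p=3$, there is a factor $G_2$ of $G$ whose system $\Phi$ of long roots is not contained in $\Delta_K$. An element of order three in $W_K$ lies in $W_{K_0}$, and a closed subsystem of $G_2$ whose Weyl group has order divisible by three contains $\Phi$. So $W_K$ meets the Weyl group of $\Phi$ in a group of order at most two. We can therefore choose a base $\alpha,\beta$ of $\Phi$ such that none of $\sigma_\alpha$, $\sigma_\beta$, $\sigma_\alpha\sigma_\beta$ lies in $W_K$. Let $Z$ be the Schubert surface of $\sigma_\alpha\sigma_\beta$ in the flag manifold of $\Phi$, regarded as a submanifold of $G/T$. It is smooth, its fixed points are $1,\sigma_\alpha,\sigma_\beta,\sigma_\alpha\sigma_\beta$, and its weights at $z_0=1$ are $\alpha$ and $\beta$ up to sign.

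Now let $h\in\SS_{\FF_p}$ be the product of one root from each class of $\Delta_{G,K}$ under proportionality modulo $p$. The function equal to $h$ at $p_0$ and to zero elsewhere lies in $H_T^*(\Gamma;\FF_p)$. If it came from $M$, its integral over $Z$ would be $h/e_{z_0}$. This is not a polynomial, since $h$ is square-free and $e_{z_0}$ is not.
\end{proof}

\subsection{Change of rings}
\label{ssec:3.4}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By Proposition~\ref{pr:nec} we may assume that $\tau$ is invertible in $R$. Theorems~\ref{th:1} and~\ref{th:3} then give
$$H_T^*(M;R)=H_T^*(M;\ZZ[1/\tau])\otimes R=H_T^*(\Gamma;\ZZ)\otimes R.$$
The differences in \eqref{eq:cong} define a map
$$\delta:\bigoplus_{[w]}\SS_\ZZ\to\bigoplus_{w,\alpha}\SS_\ZZ/(w\alpha),$$
and $H_T^*(\Gamma;R)=\ker(\delta\otimes R)$. Since roots are primitive, the source and target of $\delta$ are free abelian groups, of finite rank in each degree. So there is an exact sequence
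$$0\to H_T^*(\Gamma;\ZZ)\otimes R\to H_T^*(\Gamma;R)\to\Tor(\coker\delta,R)\to0,$$
in which the first map is $i^*$. This proves (1). It also shows that $i^*$ is onto if and only if $R$ has no $p$-torsion whenever $\coker\delta$ has some. For $p\mid\tau$, the ring $R$ has no $p$-torsion in any case. For $p\nmid\tau$, the same sequence with $R=\FF_p$, together with Proposition~\ref{pr:modp}, shows that $\coker\delta$ has $p$-torsion exactly when $p$ is degenerate. This proves (2).
\end{proof}

\section{Invariant Morse Functions}
\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Assume (1). Then $\tau=1$ by Theorem~\ref{th:1}. So $K$ is connected and, by \eqref{eq:index}, every step of the chain \eqref{eq:chain} is of type (b). Descending from $L$, each step replaces one simple factor according to one of the rules
$$B_n\to D_n,\qquad C_{a+b}\to C_a\times C_b,\qquad F_4\to B_4,\qquad G_2\to A_2.$$
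No rule applies to a simply laced factor, and the first two rules agree on $B_2=C_2$. This gives the list in (3).

Assume (3). Then there is a chain \eqref{eq:chain} with all steps of type (b). Each space of type (b) has a Morse function invariant under a maximal torus. For the spheres, use the coordinate along the axis fixed by the torus in $\RR^{2n+1}$ or $\RR^7$. The other two are spaces of Hermitian projection matrices over the quaternions or the octonions, and there one uses the inner product with a real diagonal matrix with distinct entries \cite{DKV}. On $G/L$, use a generic component of the moment map.

Suppose that $G/K_j$ has a $T$-invariant Morse function. Its critical points are isolated, hence fixed by $T$. Its pull-back to $G/K_{j-1}$ is a Morse--Bott function whose critical manifolds are copies of $K_j/K_{j-1}$, with the action of $T$ twisted by elements of $W_G$. Take an invariant Morse function on each of them, and extend it by means of an invariant tubular neighborhood and cut-off function. Adding a small multiple of these extensions to the pull-back gives a $T$-invariant Morse function on $G/K_{j-1}$. By induction, (2) holds.

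Assume (2). The critical points are fixed by $T$, and the isotropy representations there have no zero weight. So all the indices are even, and (1) follows.
\end{proof}

\section{Complex Oriented Cohomology Theories}
\label{sec:5}

Let $E$ be a complex oriented, homotopy commutative ring spectrum, with $E^*$ in even degrees. For a prime $p$, let $[p](x)=px+\cdots$ be the $p$-series of its formal group law, and let $v_n$ be the coefficient of $x^{p^n}$ in it. Modulo $p$ we have $[p](x)=v_1x^p+\cdots$. We assume that $E$ is \emph{Landweber exact}: for every $p$, each of $p,v_1,v_2,\dots$ acts injectively on the quotient of $E^*$ by the preceding ones. In particular $E^*$ is torsion-free. We prove the two non-trivial implications of Theorem~\ref{th:5}.

\subsection{Necessity}
\label{ssec:5.1}

The computation below is a case of the well-known fact that the Tate construction lowers the height by one (see \cite{AMS}).

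For a graded $E^*$-algebra $B$, put $B'=B((x))/([p](x))$. If $p$ is neither a zero divisor nor a unit in $B$, then $B'\neq0$, because the lowest coefficient of a non-zero multiple of $[p](x)$ is divisible by $p$. If $p\nmid j$, then $[j](x)$ divides $x$ modulo $[p](x)$, so it is a unit in $B'$.

Suppose that $p\mid\tau_1$ and that $p$ is not a unit in $E^*$. For $A=\ZZ/p$, the Gysin sequence gives
$$E^*(BA)=B_1:=E^*[[x]]/([p](x)).$$
The class $e_A$ becomes a unit in $(E^*)'\neq0$, so it is not nilpotent.

Suppose next that $p\mid\tau_2$ and $(p,v_1)\neq E^*$. Then $v_1$ is neither a zero divisor nor a unit in $E^*/p$. The first property shows that $[p](x)$ is not a zero divisor modulo $p$. Hence $p$ is not a zero divisor in $B_1$, nor in $B=B_1[x^{-1}]=(E^*)'$. The lowest coefficient argument, applied to $v_1$, shows that $B/p\neq0$. So $B'=B((y))/([p](y))$ is not zero. For $A=(\ZZ/p)^2$, the Gysin sequence gives $E^*(BA)=B_1[[y]]/([p](y))$, and this ring maps to $B'$. The Euler class of a non-trivial character is the formal sum of $[j](x)$ and $[l](y)$, with $0\le j,l<p$ not both zero. If $j\neq0$, it is a power series in $y$ whose constant term is a unit of $B$. If $j=0$, it is $[l](y)$. In both cases it is a unit in $B'$, so $e_A$ is not nilpotent.

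By Propositions~\ref{pr:comp} and~\ref{pr:ker}, condition (2) of Theorem~\ref{th:5} therefore implies (3).

\subsection{Sufficiency}
\label{ssec:5.2}

We begin with flag manifolds. Theorems 2.3 and 3.1 of \cite{HHH}, applied to the Bruhat cells, show that $i^*$ is an isomorphism onto the graph ring for $G/T$ and for $K_0/T$, under two hypotheses. The Euler classes of the roots must not be zero divisors, and an element divisible by the Euler classes of several non-proportional roots must be divisible by their product. Both hold here. Given roots $\alpha\neq\pm\beta$, choose a basis $\alpha,\lambda,\dots$ of $\Lambda$ with $\beta\equiv m\lambda$ modulo $\alpha$, $m\neq0$. Then $E^*(BT)$ is the power series ring in $e(\alpha),e(\lambda),\dots$, and modulo $e(\alpha)$ we have $e(\beta)=[m](e(\lambda))$, which is not a zero divisor.

Assume condition (3). Since $\tau_1$ is invertible, $E_T^*(M)$ is the ring of $K/K_0$-invariants in $E_T^*(\widetilde M)$, and the same is true of the graph rings. So we may assume that $K$ is connected. A choice of positive roots makes the vertical tangent bundle $G\times_T\fk/\ft$ of $\pi:G/T\to M$ complex, and this defines $\pi_*$. It is enough to find $u\in E_T^*(G/T)$ with $\pi_*u=1$, for then the argument of Section~\ref{ssec:3.2} applies with $1$ in place of $d$.

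Consider the finitely generated ideal
$$J=\Big\{\int_{K/T}y\;;\;y\in MU^*(G/T)\Big\}\subset MU^*.$$
The tangent bundle of $K/T$ extends to $G/T$. So, by the Riemann--Roch formula \cite{Q}, $J$ is stable under the Landweber--Novikov operations. It contains $d_0$, since every integral class on $G/T$ lifts to complex cobordism. Landweber \cite{L1,L2} proved that a prime ideal minimal over a non-zero, finitely generated, stable ideal has the form $(p,v_1,\dots,v_{n-1})$, with $n\geq1$. In our case $p$ divides $d_0$, and hence $\tau_2$. Also $n\neq1$, because $J$ contains the class of $K/T$, which has Todd genus one and so is not divisible by $p$.

Thus every prime ideal containing $J$ contains $(p,v_1)$ for some $p\mid\tau_2$. By (3), $J$ generates the unit ideal of $E^*$. Hence some $y\in E^*(G/T)$ has integral $1$ over $K/T$. Extend $y$ to an equivariant class $u_0$. Then $\pi_*u_0$ restricts to $1$ at a point of the connected space $ET\times_TM$, so it is a unit, and we may take $u=u_0\,\pi^*(\pi_*u_0)^{-1}$. This completes the proof of Theorem~\ref{th:5}.

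\section{Examples}
\label{sec:6}

\subsection{The primes that occur}
\label{ssec:6.1}

Let $M$ be simply connected. By \eqref{eq:index}, its torsion primes are the coefficients $m$ of the steps of type (a). So there is no $p$-torsion for $p\geq7$. There is $5$-torsion exactly when $E_8/SU(5)\cdot SU(5)$ is a factor of $M$, and $3$-torsion can occur only if $G$ has a factor $F_4$, $E_6$, $E_7$ or $E_8$. For instance, $E_8/E_6\cdot SU(3)$ has $\tau=3$, so its GKM description is valid over exactly those rings in which $3$ is invertible. These include $\FF_2$, although $E_8$ and $E_6$ both have $2$-torsion.

Without simple connectivity every prime occurs, since $G/N_G(T)$ has $\tau=|W_G|$.

\subsection{Non-injectivity}
\label{ssec:6.2}

Let $M=G_2/SO(4)$, for which $\tau=2$. Let $s_1,s_2,s_3$ be short roots with sum zero. The graph has three vertices $q_1,q_2,q_3$, and $q_j$ is joined to $q_l$ by two edges, labelled $s_j+s_l$ and $s_j-s_l$. Let $x$ be the first Pontryagin class of the rank three bundle associated with the adjoint representation of the short factor of $SO(4)$. Then $x(q_j)=s_j^2$. Working through the vertices in order, one sees that
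$$1,\qquad x-s_1^2,\qquad(x-s_1^2)(x-s_2^2)$$
is a basis of $H_T^*(\Gamma;\ZZ)$. So $i^*$ is onto over $\ZZ$, while by Theorem~\ref{th:2} it is not injective.

The action of $T$ on $\HH P^2$ with weights $s_1,s_2,s_3$ has the same labelled graph, and its equivariant cohomology is torsion-free. Thus the labelled graph of a GKM manifold does not, by itself, determine the torsion.

\subsection{Non-surjectivity}
\label{ssec:6.3}

Let $T_1$ be a maximal torus of $E_8$, with normalizer $N$, Weyl group $W$ and character lattice $\Lambda_1$. Put $G=E_8\times E_8$, $T=T_1\times T_1$ and
$$K=\{(n,n')\in N\times N\;;\;nT_1=n'T_1\}.$$
Then $W_K$ is the diagonal copy of $W$, and $M=G/K$ is an orientable manifold of dimension $480$. The invariant form on $\Lambda_1$ is unimodular. It identifies $\Lambda_1$ with $\pi_1(T_1)$, and it defines a $W$-invariant element $b\in\Lambda_1\otimes\Lambda_1\subset H^4(BT;\ZZ)$. The function $f([w])=wb$, $w\in W_G$, lies in $H_T^4(\Gamma;\ZZ)$.

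\begin{proposition}
The function $f$ is not the restriction of a class in $H_T^4(M;\ZZ)$.
\end{proposition}

\begin{proof}
The space $Y=ET\times_T(G/T)$ is a regular covering of $ET\times_TM$ with group $W$. The principal bundle $G\to M$ gives a map from this covering to the covering $BT\to BK$. Let $c:Y\to BT$ be the map of total spaces. The value of $c^*b$ at the fixed point $w$ is $wb$. Suppose that $f=i^*z$. Since $i^*$ is injective for $G/T$, the class $c^*b$ is then the pull-back of $z$. So $d_3(c^*b)=0$ in the spectral sequence of the first covering.

In the spectral sequences of both coverings the odd rows vanish, so $E_3=E_2$. Since $G$ is simply connected, $c^*$ maps $H^2(BT)$ isomorphically onto $H^2(G/T)$. Hence $H^2(Y)$ is the direct sum of the $W$-module $c^*H^2(BT)$ and the classes coming from the base $ET/T$. It follows that $c^*$ is injective on $E_3^{3,2}=H^3(W;H^2(BT))$. Therefore $d_3b=0$ in the spectral sequence of $BT\to BK$.

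We compute this differential by using coefficients in the $W$-module $\pi_1(T_1)=\Lambda_1$. Let $x,y\in H^2(BT;\Lambda_1)$ be the fundamental classes of the two factors $BT_1$. They are invariant, and $b=\langle x,y\rangle$, the product being formed with the invariant form. Both transgress to the class
$$\nu\in H^3(W;\Lambda_1)\simeq H^2(W;T_1)$$
of the extension $T_1\to N\to W$. By the Leibniz rule, $d_3b=\langle\nu,y\rangle+\langle x,\nu\rangle$. The two components of this element in $H^3(W;\Lambda_1\oplus\Lambda_1)$ are $\pm\nu$. But the extension $N$ does not split for $E_8$ \cite{CWW}. So $\nu\neq0$, which is a contradiction.
\end{proof}

\end{document}
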